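\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title[The one-dimensional Hegselmann--Krause model]{Phase transition in the one-dimensional\\ Hegselmann--Krause model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Hegselmann--Krause model on a graph, each agent averages the opinions of those neighbors who differ from it by at most a confidence bound $\theta$. Fortunato predicted in 2005 that on sparse networks with uniform initial opinions in $[0,1]$, the threshold for complete consensus is $1/2$. We prove this on long cycles and on $\mathbb{Z}$ for the asynchronous model of Lanchier and Li. More generally, for i.i.d.\ bounded vector opinions whose mean lies in their support, the critical value is the radius of the support about the mean. Below it the line splits into finite groups that never interact, and above it all opinions approach the mean. For the original synchronous rule on $\mathbb{Z}$, we prove fragmentation for all $\theta<1/2$ and consensus for all $\theta\ge 0.511$. Neither dynamics conserves the total opinion. The main step is a comparison principle for partial sums of opinions that holds in spite of this.
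\end{abstract}

\maketitle

\section{Introduction}

A bounded confidence model describes a population whose members revise their opinions by averaging, but listen only to those who already think somewhat as they do. The two standard examples are the model of Deffuant, Neau, Amblard, and Weisbuch \cite{DNAW}, where agents compromise in pairs, and the model of Hegselmann and Krause \cite{HK}, where an agent consults all of its compatible neighbors at once. The basic question for both is how much tolerance is needed for the whole population to agree.

We study the Hegselmann--Krause model on a graph. Each site $i$ holds an opinion $x_i(t)\in\R^d$. Fix a norm $\|\cdot\|$, a \textit{confidence bound} $\theta>0$, and a step size $\lambda\in(0,1]$. Let $N_i$ be the current set of neighbors $j$ of $i$ with $\|x_j-x_i\|\le\theta$, and let $k_i=|N_i|$. The asynchronous and synchronous dynamics are
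\begin{align}
\textup{(AHK)}\qquad & x_i\ \longmapsto\ x_i+\frac{\lambda}{k_i}\sum_{j\in N_i}(x_j-x_i) &&\text{at rate $k_i$},\\
\textup{(SHK)}\qquad & x_i\ \longmapsto\ x_i+\frac{\lambda}{k_i+1}\sum_{j\in N_i}(x_j-x_i) &&\text{for all $i$ at each integer time}.
\end{align}
AHK is the interacting particle system introduced by Lanchier and Li \cite{LL}. SHK with $\lambda=1$ is the rule of \cite{HK}, restricted to the edges of the graph. Throughout, the initial opinions are i.i.d.\ with a compactly supported law $\nu$ of mean $\bar x$.

On the basis of simulations with $\nu$ uniform on $[0,1]$, Fortunato \cite{For} predicted that the threshold for complete consensus equals $1/2$ on large networks whose average degree stays bounded. To our knowledge, this has not been proved for any family of bounded degree graphs. In this paper we consider the cycles $C_L$ and the line $\Z$.

We say that the system on $\Z$ \textit{fragments} if, almost surely, $\Z$ is partitioned into finite intervals such that different intervals never interact and the opinions within each interval converge to a common limit. We say that it \textit{reaches consensus} if, for every $i$,
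\begin{equation}
x_{i+1}(t)-x_i(t)\to0\quad\text{a.s.}\qquad\text{and}\qquad x_i(t)\to\bar x\quad\text{in }L^2 .
\end{equation}
On $C_L$, let $\mathcal C_L$ be the event that all opinions converge to the same limit.

There is a simple reason to expect the value $1/2$. A large group of interacting agents should settle near the mean opinion. If $\theta>1/2$, such a group is compatible with everybody and keeps growing. If $\theta<1/2$, an extremist between two such groups is never reached. Our first result confirms this picture for AHK.

\begin{theorem}[Critical value of AHK]\label{thm:A}
Suppose that $\bar x\in\supp\nu$, and let $R=\max_{z\in\supp\nu}\|z-\bar x\|$. For AHK with any $\lambda\in(0,1]$, the following hold:
\begin{description}
\item[(i)] (Subcritical regime) If $\theta<R$, then the system on $\Z$ fragments, and $\P(\mathcal C_L)\to0$ as $L\to\infty$.
\item[(ii)] (Supercritical regime) If $\theta>R$, then the system on $\Z$ reaches consensus, and $\P(\mathcal C_L)\to1$ as $L\to\infty$.
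\end{description}
In particular, for uniform opinions in $[0,1]$ the critical value is $1/2$.
\end{theorem}

For the synchronous rule we obtain the entire predicted subcritical regime and nearly all of the supercritical one.

\begin{theorem}[Phase transition of SHK]\label{thm:S}
Let $\nu$ be uniform on $[0,1]$, and let $\theta,\lambda\in(0,1]$. For SHK on $\Z$, the following hold:
\begin{description}
\item[(i)] (Subcritical regime) If $\theta<1/2$, then the system fragments.
\item[(ii)] (Supercritical regime) The system reaches consensus if
\begin{equation}\label{eq:condition}
\theta-\frac12>\frac{\lambda\,\theta(1-\theta)^2}{12}.
\end{equation}
This holds for every $\lambda$ when $\theta\ge0.511$.
\end{description}
\end{theorem}

We do not close the gap in Theorem \ref{thm:S}, and we do not decide the critical point in either model. Our proofs also do not cover graphs of degree greater than two, or the asynchronous variant in which all agents update at the same rate.

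\subsection{Related work and discussion}

\subsubsection{Probability of consensus}
The closest earlier result is due to Lanchier and Li \cite{LL}. By optional stopping, they gave a lower bound on the probability of consensus for AHK that is valid on every finite connected graph. For uniform opinions in $[0,1]$ and $\theta>1/2$ it reads $1-1/(4\theta-2)$. It is positive only for $\theta>3/4$ and is less than $1/2$ for all $\theta<1$. Convergence times of the synchronous model on finite graphs were studied by Parasnis, Franceschetti, and Touri \cite{PFT}.

\subsubsection{Flat points and conservation of mass}
For the Deffuant model on $\Z$, the critical value $1/2$ was established by Lanchier \cite{Lan} and by H\"aggstr\"om \cite{Hag}. It was extended to general laws by H\"aggstr\"om and Hirscher \cite{HH} and to vector opinions by Hirscher \cite{Hir}. From these works we take the use of energy estimates, of local changes to the initial configuration, and of H\"aggstr\"om's \textit{flat points}. These are sites from which all running averages of the initial opinions are close to the mean. Pairwise averaging conserves the sum of the opinions, and a flat endpoint of a half-line stays close to the mean under every order of updates.

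This last statement is false for AHK. If the sites $1,\dots,n-1$ of a half-line update many times while site $n$ waits, and the edges between them are compatible, then they all approach $x_n$. Such orders of updates occur infinitely often, and a single bad fluctuation would absorb an extremist. We show that flatness nevertheless persists for all time with high probability (Proposition \ref{prop:flat}). The proof combines a Lyapunov function for the running averages with a bound on the total noise ever produced near the end of a path. That bound is uniform in the length of the path and in the times at which distant groups merge.

\subsubsection{Blockades and height functions}
The division of edges into live edges and blockades goes back to Bramson and Griffeath \cite{BG} and Fisch \cite{Fis}. Two further devices that we use are familiar from cyclic automata: showing that blockades cannot be created, and summing the local variables into a height function that obeys a comparison principle. See \cite{ALS} for both. In SHK the natural height function jumps whenever a blockade opens. Below $1/2$ we can pay for these jumps in advance. Above $1/2$ they cancel by symmetry, except for the amount by which an opinion overshoots the confidence bound in one step. This overshoot is the source of the right side of \eqref{eq:condition}.

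\subsection{Organization}
Section \ref{sec:edge} describes both models through their edge variables and records the mass and energy identities. Section \ref{sec:sub} treats the subcritical regime and proves part \textbf{(i)} of both theorems. Section \ref{sec:super} treats the supercritical regime and proves part \textbf{(ii)}.

\section{Edge dynamics}\label{sec:edge}

We translate opinions so that $\bar x=0$. Opinions always stay in the convex hull of $\supp\nu$. Thus in SHK they lie in $[-1/2,1/2]$, and the law of the process is invariant under $x\mapsto-x$. In AHK they satisfy $\|x_i\|\le R$, and we rescale so that every coordinate lies in $[-1,1]$. Fix $K$ with $\|z\|\le K|z|_\infty$ for all $z$. The letter $C$ denotes constants that depend only on $\lambda$.

We construct AHK from independent Poisson clocks of rate $2$ at the sites, each ring carrying a fair coin. At a ring, site $i$ updates if $k_i=2$, or if $k_i=1$ and the coin shows heads. In both models, the history of a site up to a fixed time is a.s.\ determined by a finite part of the input. In particular, the process on $\Z$ is ergodic under translations.

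\subsection{Blockades}
We write $e$ for the edge $(e,e+1)$ and put $g_e=x_{e+1}-x_e$. The edge is \textit{open} if $\|g_e\|\le\theta$. Otherwise it is \textit{closed}, or a \textit{blockade}. Let
\[
D_e=g_e\,\one(e\text{ is open}),\qquad\text{so that}\qquad \sum_{j\in N_i}(x_j-x_i)=D_i-D_{i-1}.
\]
On a path or half-line, the missing edges are regarded as closed forever. A blockade transmits no information: as long as an edge is closed, the process agrees with the one in which that edge is deleted.

\begin{lemma}[Blockades are never created]\label{lem:open}
In both models, an open edge stays open.
\end{lemma}

\begin{proof}
Consider an AHK update at $i$, and put $a=D_{i-1}$ and $b=D_i$. If $k_i=2$, the two gradients become $(1-\frac\lambda2)a+\frac\lambda2b$ and $\frac\lambda2a+(1-\frac\lambda2)b$. If $k_i=1$, the gradient on the open edge is multiplied by $1-\lambda$.

In SHK, put $w_i=k_i+1$. An open edge $e$ has $w_e,w_{e+1}\ge2$, and its next gradient is
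\[
\frac{\lambda}{w_e}D_{e-1}+\Big(1-\frac{\lambda}{w_e}-\frac{\lambda}{w_{e+1}}\Big)D_e+\frac{\lambda}{w_{e+1}}D_{e+1}.
\]
In every case we obtain a convex combination of vectors of norm at most $\theta$.
\end{proof}

Thus each edge has an \textit{opening time} $T_e\in[0,\infty]$. We call $e$ \textit{permanent} if $T_e=\infty$. The components left after deleting the permanent edges are the \textit{final clusters}. On $\Z$ we set $\beta=\P(T_0=\infty)$.

\begin{lemma}\label{lem:finite}
Almost surely, the opinions in every finite final cluster converge to a common limit. Consequently, the system on $\Z$ fragments if $\beta>0$.
\end{lemma}

\begin{proof}
Label the sites of the cluster $1,\dots,n$ in order. After the last opening in the cluster, SHK acts on it by a fixed irreducible stochastic matrix with positive diagonal, which gives the claim.

In AHK, the maximum of each coordinate over the cluster is nonincreasing and the minimum is nondecreasing. After the last opening, updating $2,3,\dots,n$ in this order gives every opinion a weight at least $(\lambda/2)^n$ on $x_1$. This shrinks the range by a fixed factor, and it occurs infinitely often.

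If $\beta>0$, then all final clusters on $\Z$ are finite by the ergodic theorem.
\end{proof}

On cycles, we will use the fact that conditioning on a local pattern has little effect.

\begin{lemma}\label{lem:plant}
Let $A$ be an event of positive probability determined by the initial opinions in a fixed finite interval. Then $\P(\mathcal C_L\mid A)-\P(\mathcal C_L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $U_L$ be the average of $\one_A/\P(A)$ over all rotations of $C_L$. By rotation invariance, $\P(\mathcal C_L\mid A)=\E[U_L\one_{\mathcal C_L}]$. The variable $U_L$ has mean $1$ and variance $O(1/L)$.
\end{proof}

\subsection{Mass and energy in AHK}
In the estimates for AHK we fix one coordinate of the opinions, and we write $x_i$ and $D_e$ for that coordinate. Whether an edge is open is still decided by the full vectors. Thus $|x_i|\le1$ and $|D_e|\le2$.

Site $i$ jumps by $h_i=\lambda(D_i-D_{i-1})/k_i$ at rate $k_i$. Put $v_i=k_ih_i^2$, with $v_i=0$ if $k_i=0$. Then
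\begin{equation}\label{eq:massA}
x_i(t)=x_i(0)+M_i(t)+\lambda\int_0^t(D_i-D_{i-1})\,ds,
\end{equation}
where $M_i$ is a martingale with predictable quadratic variation $\int_0^tv_i\,ds$.

For a function $F$ of $(x,D)$, let $\cL F$ be the sum over $i$ of $k_i$ times the change in $F$ when $i$ updates, computed as though no blockade opened. Then $F-\int\cL F\,ds$, minus the increments caused by openings, is a martingale. The opening of $e$ raises $D_e^2$ from $0$ to at most $4$, and it happens at most once. We write $(\Delta\psi)_e=\psi_{e-1}-2\psi_e+\psi_{e+1}$.

\begin{lemma}\label{lem:energy}
On a finite path, for every nonincreasing $\psi:\Z\to[0,\infty)$,
\begin{align}
\cL\sum_e\psi_eD_e^2&\le\lambda\sum_e(\Delta\psi)_eD_e^2-\sum_i\psi_iv_i,\label{eq:enD}\\
\cL\sum_i\psi_ix_i^2&=-\lambda\sum_e(\psi_e+\psi_{e+1})D_e^2-\lambda\sum_e(\psi_{e+1}-\psi_e)D_e(x_e+x_{e+1})+\sum_i\psi_iv_i.\label{eq:enx}
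\end{align}
\end{lemma}

\begin{proof}
Put $a=D_{i-1}$ and $b=D_i$. If $k_i=2$, site $i$ contributes
\[
\lambda(\psi_{i-1}-\psi_i)(b^2-a^2)-\lambda(1-\tfrac\lambda2)(\psi_{i-1}+\psi_i)(b-a)^2
\]
to the left side of \eqref{eq:enD}. If $k_i=1$, then one of $a,b$ is zero, and it contributes $-\lambda(2-\lambda)(\psi_{i-1}a^2+\psi_ib^2)$. In all cases the contribution is at most
\[
\lambda(\psi_{i-1}-\psi_i)(b^2-a^2)-\lambda\psi_i(b-a)^2 .
\]
Since $v_i\le\lambda(b-a)^2$, summation by parts gives \eqref{eq:enD}. For \eqref{eq:enx}, sum $\cL x_i^2=2\lambda x_i(D_i-D_{i-1})+v_i$ by parts and use $D_eg_e=D_e^2$.
\end{proof}

An interval that is cut off by blockades nearly conserves its total opinion, however long it stays cut off.

\begin{lemma}[Mass of an isolated interval]\label{lem:isolated}
Let $I$ be a finite interval with two distinct boundary edges, and let $\tau$ be the first time that one of them is open. For every initial configuration and every $\eta>0$,
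\[
\P\Big(\Big|\sum_{i\in I}\big(x_i(t)-x_i(0)\big)\Big|>\eta|I|\ \text{ for some }t<\tau\Big)\le C\eta^{-6}|I|^{-3}.
\]
\end{lemma}

\begin{proof}
Up to time $\tau$, the sum equals the martingale $\sum_{i\in I}M_i$, by \eqref{eq:massA}. Consider the sum of $D_e^2$ over the edges inside $I$. Apart from openings, an update at $i\in I$ lowers it by $\lambda(1-\frac\lambda2)(D_i-D_{i-1})^2$ if $k_i=2$, and by $\lambda(2-\lambda)(D_i-D_{i-1})^2$ if $k_i=1$. Both quantities are at least $h_i^2$. The initial value and all openings together supply at most $4|I|$. So the quadratic variation of the stopped martingale is at most $4|I|$ on every trajectory. The Burkholder--Davis--Gundy inequality bounds the sixth moment of its supremum by $C|I|^3$.
\end{proof}

\subsection{Mass in SHK}
Recall that $w_i=k_i+1$. One step of SHK reads
\begin{equation}\label{eq:stepS}
w_i(t)\,x_i(t+1)=w_i(t)\,x_i(t)+\lambda\big(D_i(t)-D_{i-1}(t)\big),
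\end{equation}
after which $w_i$ increases by one for each incident edge that has just opened. Hence
\begin{equation}\label{eq:massS}
w_i(t)\,x_i(t)=x_i(0)+\sum_{e\in\{i-1,i\}:\,T_e\le t}x_i(T_e)+\lambda\sum_{s<t}\big(D_i(s)-D_{i-1}(s)\big).
\end{equation}
When $T_e<\infty$, put $y_e=x_e(T_e)+x_{e+1}(T_e)$. Summing \eqref{eq:massS} over a finite final cluster $I=[a,b]$ with limit opinion $s$, we obtain
\begin{equation}\label{eq:limitS}
(3|I|-2)\,s=\sum_{i=a}^bx_i(0)+\sum_{e=a}^{b-1}y_e .
\end{equation}

\section{The subcritical regime}\label{sec:sub}

In both models we show that an extremist protected by two long buffers of moderate agents may never interact. Until it does, each of its neighbors is the endpoint of a path or half-line. We therefore need to control the opinion of an endpoint at all times.

\subsection{Total noise near the end of a path}
In this subsection and the next, we consider AHK on $\{1,\dots,L\}$ from a deterministic initial configuration. We set $x_i=0$ outside the path.

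\begin{lemma}\label{lem:noise}
Let $n\ge2$, and let $b_n$ be the number of edges $1\le e<\min(n,L)$ that are closed at time $0$. Then, uniformly in $L$,
\[
\E\int_0^\infty\sum_{i\le n/2}v_i\,dt\ \le\ \sum_{e<n}D_e(0)^2+Cb_n+\frac Cn .
\]
\end{lemma}

\begin{proof}
Fix a nonincreasing $C^2$ function $\chi$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. For $m\in\{n,2n,4n,\dots\}$, define the stopping times
\[
\sigma_m=\inf\{t\ge0:\text{all edges $n\le e<m$ are open}\},\qquad \tau_m=\sigma_{2m}+4m^2 .
\]
Thus $\sigma_n=0$. These times may be infinite, and a time interval starting at $\infty$ is empty. All functions to which we apply optional stopping are nonnegative, so we may truncate time and pass to the limit. We first claim that
\begin{equation}\label{eq:cacc}
\E\int_{\sigma_m}^{\tau_m}\sum_{e\le m}D_e^2\,dt\le Cm .
\end{equation}

Let $\ell(t)$ be the first closed edge that is at least $n$, or $2m$ if that is smaller. For $t\in[\sigma_m,\sigma_{2m})$ we have $m\le\ell(t)<2m$, and the path $[1,\ell(t)]$ is isolated. Let $Y=\sum_{i\le\ell}x_i^2+\sum_{e<\ell}D_e^2$. Lemma \ref{lem:energy} with $\psi\equiv1$ on this path gives
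\[
\cL Y\le-2\lambda\sum_{e<\ell}D_e^2\le-2\lambda\sum_{e\le m}D_e^2 .
\]
Each site and each open edge enters $Y$ only once. So $Y(\sigma_m)$ and all increments caused by openings add up to at most $10m$. This bounds the part of \eqref{eq:cacc} before $\sigma_{2m}$.

For $t\in[\sigma_{2m},\tau_m]$, take $\psi_j=\chi(j/2m)$ and $Y=\sum_j\psi_j(x_j^2+D_j^2)$. Every edge with $\psi_{e+1}\ne\psi_e$ is now open, so on such edges $D_e(x_e+x_{e+1})=x_{e+1}^2-x_e^2$. Adding \eqref{eq:enD} and \eqref{eq:enx} and summing by parts, we get
\[
\cL Y\le-\lambda\sum_{e\le m}D_e^2+\lambda\sum_j(\Delta\psi)_j(x_j^2+D_j^2)\le-\lambda\sum_{e\le m}D_e^2+\frac Cm .
\]
The initial value and the openings again contribute at most $10m$, and this period has length $4m^2$. This proves \eqref{eq:cacc}.

Now let $\zeta_n\equiv1$, and let $\zeta_m(t)=\min\{1,(t-\sigma_m)/m^2\}$ for $m>n$. On $[\sigma_m,\tau_m]$ consider
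\[
F_m(t)=\zeta_m(t)\sum_e\chi(e/m)D_e(t)^2 .
\]
By \eqref{eq:enD}, its drift is at most $Cm^{-2}\sum_{e\le m}D_e^2-\zeta_m\sum_{i\le n/2}v_i$. Only openings of edges $e<n$ can increase $F_m$, since the other edges of positive weight are already open. Using \eqref{eq:cacc}, we obtain
\begin{equation}\label{eq:stage}
\E\int_{\sigma_m}^{\tau_m}\zeta_m\sum_{i\le n/2}v_i\,dt\le\one(m=n)\sum_{e<n}D_e(0)^2+4\,\E\sum_{e<n:\ T_e<\infty}\zeta_m(T_e)\one(\sigma_m<T_e\le\tau_m)+\frac Cm .
\end{equation}

We sum \eqref{eq:stage} over $m$. We have $\zeta_n=1$ on $[0,\tau_n]$, and $\zeta_m=1$ on $[\tau_{m/2},\tau_m]$ for $m>n$. These intervals cover $[0,\infty)$, so the left sides add up to at least the quantity in the statement. For the openings, fix a finite $t$ and let $m_*$ be the least $m$ with $t\le\tau_m$. If $m\ge2m_*$ and $\sigma_m<t$, then $t-\sigma_m\le\tau_{m_*}-\sigma_{2m_*}=4m_*^2$, so $\zeta_m(t)\le(2m_*/m)^2$. Hence $\sum_m\zeta_m(t)\one(\sigma_m<t\le\tau_m)\le3$, and the openings contribute at most $12b_n$.
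\end{proof}

\subsection{Persistence of flatness in AHK}
Define the heights and running averages
\[
S_n=x_1+\dots+x_n,\qquad u_n=S_n/n\qquad(1\le n\le L).
\]

\begin{prop}[Flat endpoints stay moderate]\label{prop:flat}
Let $\eta\in(0,1)$ and $2\le N\le L\le\infty$. Suppose that at time $0$ the edges $1\le e<N$ are open, that $|x_i|\le1/N$ for $i\le N$, and that $|u_n|\le\eta$ for all $n$. Then
\[
\P\Big(\sup_{t\ge0}|x_1(t)|>3\eta\Big)\le C\eta^{-8}N^{-1/4}.
\]
\end{prop}

\begin{proof}
It suffices to treat finite $L$. Indeed, up to any fixed time, the history of site $1$ on the half-line agrees with its history on a long path with probability tending to one. Let
\[
z_n=(|u_n|-2\eta)_+,\qquad \phi(u)=(|u|-2\eta)_+^8,\qquad \Phi=\sum_{n=1}^Ln^2\phi(u_n),
\]
so that $\Phi(0)=0$. Let $\tau'$ be the first time that some closed edge $n\in[1,L]$ has $|u_n|>2\eta$. Such an edge satisfies $n\ge N$ and has been closed since time $0$. Lemma \ref{lem:isolated} for the intervals $[1,n]$ therefore gives
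\begin{equation}\label{eq:tauprime}
\P(\tau'<\infty)\le C\eta^{-6}N^{-2}.
\end{equation}
Let $\tau$ be the minimum of $\tau'$ and the first time that $\Phi>\eta^8$. We bound the drift of $\Phi$ before $\tau$. Note that $\Phi$ depends only on $x$, so openings cause no extra increments.

An update at $i$ changes $u_n$ by $h_i/n$ for every $n\ge i$. By Taylor's formula,
\[
\phi(u_n+\delta)\le\phi(u_n)+\phi'(u_n)\delta+C(z_n^6\delta^2+\delta^8).
\]
Since $\sum_{i\le n}k_ih_i=\lambda D_n$ and $|h_i|\le2$, it follows that
\begin{equation}\label{eq:driftPhi}
\cL\Phi\le\lambda\sum_{n=1}^{L-1}n\,\phi'(u_n)D_n+C\sum_iv_i\sum_{n=i}^L\big(z_n^6+n^{-6}\big).
\end{equation}

Before $\tau$ we have $\phi'(u_n)=0$ at every closed edge $n$, including $n=L$. So in the first sum we may replace $D_n$ by $g_n=S_{n+1}-2S_n+S_{n-1}$, where $S_0=0$. We have
\[
n\,g_n=n(n+1)(u_{n+1}-u_n)-(n-1)n\,(u_n-u_{n-1}),
\]
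with the last term absent for $n=1$. After summation by parts, the first sum becomes
\[
-\sum_{n=1}^{L-1}n(n+1)(u_{n+1}-u_n)\big(\phi'(u_{n+1})-\phi'(u_n)\big),
\]
which is nonpositive because $\phi$ is convex. For the second sum, H\"older's inequality and $\Phi\le1$ give
\[
\sum_{n\ge i}z_n^6=\sum_{n\ge i}(n^2z_n^8)^{3/4}n^{-3/2}\le\Phi^{3/4}\Big(\sum_{n\ge i}n^{-6}\Big)^{1/4}\le Ci^{-5/4}.
\]
Writing $V_i=\E\int_0^\infty v_i\,dt$, we conclude that $\E\,\Phi(t\wedge\tau)\le C\sum_ii^{-5/4}V_i$ for all $t$.

By Lemma \ref{lem:noise}, $\sum_{i\le n}V_i\le Cn$ for every $n$. The same lemma and the hypothesis on the first $N$ sites give $\sum_{i\le N/2}V_i\le C/N$. Summing over dyadic blocks beyond $N/2$, we get $\sum_ii^{-5/4}V_i\le CN^{-1/4}$. Markov's inequality and \eqref{eq:tauprime} now show that $\P(\tau<\infty)\le C\eta^{-8}N^{-1/4}$. On $\{\tau=\infty\}$ we have $\phi(x_1)\le\Phi\le\eta^8$ at all times, so $|x_1|\le3\eta$.
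\end{proof}

To verify the hypothesis on the running averages, we use the following consequence of the strong law. If $\xi_1,\xi_2,\dots$ are i.i.d.\ with the centered law $\nu$, then
\begin{equation}\label{eq:slln}
\sup_{j\ge1}\frac{|\xi_1+\dots+\xi_j|_\infty}{N+j}\longrightarrow0\qquad\text{a.s. as }N\to\infty.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A} (i)}]
Choose $z\in\supp\nu$ with $\|z\|=R$, and $\eta\in(0,1)$ with $R-4K\eta>\theta$. On $\Z$ or on a long cycle, let
\[
A_N=\big\{|x_0(0)-z|_\infty\le\eta,\ \text{ and }\ |x_i(0)|_\infty\le1/N\text{ for }1\le|i|\le N\big\}.
\]
This event has positive probability, since $z$ and $0$ lie in $\supp\nu$. Take $N\ge2K/\theta$, so that the edges within each buffer are open.

Condition on $A_N$ and delete the origin. This leaves two half-lines or one path, with endpoints $1$ and $-1$. By \eqref{eq:slln}, the hypotheses of Proposition \ref{prop:flat} hold from both endpoints and for all coordinates, with probability tending to one as $N\to\infty$, uniformly in the length of the cycle. Hence there are $\epsilon_N\to0$ such that, with conditional probability at least $1-\epsilon_N$, we have $|x_{\pm1}(t)|_\infty\le3\eta$ for all $t$. On this event,
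\[
\|x_{\pm1}(t)-x_0(0)\|\ge R-4K\eta>\theta\qquad\text{for all }t.
\]
So deleting the origin made no difference, and both of its edges are permanent.

On $\Z$ this gives $\beta>0$, and Lemma \ref{lem:finite} applies. On cycles it gives $\P(\mathcal C_L\mid A_N)\le\epsilon_N$. By Lemma \ref{lem:plant}, $\limsup_L\P(\mathcal C_L)\le\epsilon_N$, and we let $N\to\infty$.
\end{proof}

\subsection{A comparison principle for SHK}
For SHK on the half-line $\{1,2,\dots\}$ and $\eta>0$, define
\[
H_n(t)=\sum_{i=1}^nw_i(t)\big(x_i(t)+\eta\big),\qquad B_n(t)=\#\{1\le e\le n:\ e\text{ is closed at time }t\}.
\]

\begin{lemma}\label{lem:comparison}
If $H_n(T)\ge B_n(T)$ for all $n\ge0$, then the same holds at all times $t\ge T$. In particular, $x_1(t)\ge-\eta$ for all $t\ge T$.
\end{lemma}

\begin{proof}
We perform one step in two parts. First update the opinions, keeping the old weights and the old $B_n$. By \eqref{eq:stepS}, $H_n$ changes by $\lambda D_n$. If $n$ is closed, nothing happens. If $n$ is open, the new value is
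\[
H_n+\lambda\Big(\frac{H_{n+1}-H_n}{w_{n+1}}-\frac{H_n-H_{n-1}}{w_n}\Big).
\]
This is a convex combination of $H_{n-1},H_n,H_{n+1}$, since $w_n,w_{n+1}\ge2$. As $B_{n-1}=B_n\le B_{n+1}$, it is at least $B_n$.

Next, open the edges that have become compatible. Each such edge $e\le n$ lowers $B_n$ by one. It also adds to $H_n$ one or two terms, each at least $-1/2$. So the inequality is preserved.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:S} (i)}]
By Lemma \ref{lem:finite}, it suffices to rule out $\beta=0$. Suppose $\beta=0$. Fix $0<\eta<\min(\theta,1/2-\theta)$, and choose an integer $T$ with $\P(T_0>T)<\eta$.

Run SHK on the half-line, conditioned on $|x_i(0)|\le\eta/2$ for $1\le i\le N$, where $N>T$. Then $x_1(t)\ge-\eta$ for $t\le T$. Write $H_n(T)-B_n(T)=\sum_{i\le n}\xi_i$, with
\[
\xi_i=w_i(T)\big(x_i(T)+\eta\big)-\one(T_i>T)\ge-3 .
\]
The variable $\xi_i$ depends only on the initial opinions within distance $T+1$ of $i$. For $i<N-T$ we have $\xi_i\ge\eta/2$. For $i>N+T+1$, the $\xi_i$ have the same joint law as on $\Z$. There they form an ergodic sequence, and $\E[w_ix_i]=0$ by symmetry, so their mean is at least $\eta-\P(T_0>T)>0$. The infimum of their partial sums is therefore finite, with a law that does not depend on $N$. It follows that for large $N$ the hypothesis of Lemma \ref{lem:comparison} holds with positive probability.

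Thus the endpoint of a half-line stays at or above $-\eta$ forever with positive probability. Require this independently on both sides of the origin, and require $x_0(0)<-\theta-\eta$, which also has positive probability. Then both edges at the origin are permanent, contradicting $\beta=0$.
\end{proof}

\section{The supercritical regime}\label{sec:super}

\subsection{Consensus in the absence of permanent blockades}
We first reduce both remaining assertions on $\Z$ to showing that $\beta=0$.

\begin{prop}\label{prop:consensus}
In both models, if $\beta=0$, then the system on $\Z$ reaches consensus.
\end{prop}

\begin{proof}
We work with one coordinate. For AHK put $w_i=1$, and for SHK read time integrals as sums.

For AHK, the computations in Lemma \ref{lem:energy} with constant weights, together with translation invariance, give
\[
\int_0^\infty\E v_0\,dt\le4,\qquad \frac{d}{dt}\E x_0^2=-2\lambda\E D_0^2+\E v_0 .
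\]
For SHK, one step with the old weights changes $\E[w_0x_0^2]$ by
\[
-2\lambda\E D_0^2+\lambda^2\E\big[(D_0-D_{-1})^2/w_0\big].
\]
This lies between $-2\lambda\E D_0^2$ and $-\frac23\lambda\E D_0^2$, because $(D_0-D_{-1})^2/w_0\le\frac23(D_0^2+D_{-1}^2)$. Openings add at most $1/2$ in total. So in both models $\int_0^\infty\E D_0^2\,dt<\infty$, and $\E[w_0x_0^2]$ converges.

It follows that $D_e(t)\to0$ a.s. For SHK this is immediate. For AHK, whenever $|D_e|>\epsilon$, it stays unchanged for one unit of time with conditional probability at least $\exp(-4)$. Since $\int D_e^2\,dt<\infty$, the set of such times is bounded. As every edge eventually opens, $g_e(t)\to0$ a.s.

Since $\E[w_0x_0^2]$ converges and opinions are bounded, it remains to show that $x_0(t)\to0$ in probability along some sequence of times. Choose times $t\to\infty$ with $t\,\E D_0(t)^2\to0$. By \eqref{eq:massA} and \eqref{eq:massS},
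\[
w_i(t)x_i(t)=Z_i(t)+J_i(t)-J_{i-1}(t),\qquad J_e(t)=\lambda\int_0^tD_e\,ds,
\]
where $(Z_i(t))_i$ is stationary and converges in $L^1$ to an ergodic sequence $(Z_i(\infty))_i$. Its mean is zero, by the martingale property in AHK and by symmetry in SHK. The Cauchy--Schwarz inequality and the integrability of $\E D_0^2$ give $\E J_e(t)^2=o(t)$.

Let $n=\lceil\sqrt t\,\rceil$. Let $I$ be the largest subinterval of $[-n,n]$ that contains $0$ and has all its edges open at time $t$. Then $|I|\to\infty$ a.s. We make three observations.
\begin{enumerate}
\item The squared oscillation of $x(t)$ on $I$ is at most $2n\sum_{|e|\le n}D_e(t)^2$, whose mean tends to zero.
\item A boundary edge $e$ of $I$ is either closed, so that $J_e(t)=0$, or it is one of $-n-1$ and $n$, so that $|I|\ge n$. Hence $J_e(t)/|I|\to0$ in probability.
\item We have $|I|^{-1}\sum_{i\in I}Z_i(t)\to0$ in probability. This follows from the ergodic theorem for $Z(\infty)$ and the maximal ergodic inequality for $Z(t)-Z(\infty)$.
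\end{enumerate}
By the last two, $|I|^{-1}\sum_{i\in I}w_i(t)x_i(t)\to0$ in probability. Since $1\le w_i\le3$, the first then gives $x_0(t)\to0$ in probability.
\end{proof}

\subsection{Growth of a moderate cluster in AHK}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A} (ii)}]
Choose $\eta>0$ with $R+2K\eta<\theta$. Let $N\ge2K/\theta$, and condition on the event
\[
A_N=\{|x_i(0)|_\infty\le1/N\text{ for }1\le i\le N\}.
\]
Then $[1,N]$ is contained in a single final cluster. Let $\mathcal I$ be the family of finite intervals that contain $[1,N]$ and are not the whole graph. It has at most $n$ members of length $n$. Apply \eqref{eq:slln} on each side of $[1,N]$, and take a union bound in Lemma \ref{lem:isolated}. We find $\epsilon_N\to0$, not depending on the graph, such that with conditional probability at least $1-\epsilon_N$,
\[
\Big|\sum_{i\in I}x_i(t)\Big|_\infty\le2\eta|I|
\]
for all $I\in\mathcal I$ and all times $t$ at which both boundary edges of $I$ are closed.

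On this event, no $I\in\mathcal I$ is a final cluster. Otherwise, by Lemma \ref{lem:finite}, its opinions would converge to a limit of norm at most $2K\eta$. Every opinion has norm at most $R$, so its boundary edges would eventually open.

On $\Z$, an infinite final cluster thus has positive probability. Hence $\beta=0$, and Proposition \ref{prop:consensus} applies. On $C_L$, the final cluster of $[1,N]$ contains every site on the event above, so $\P(\mathcal C_L\mid A_N)\ge1-\epsilon_N$ by Lemma \ref{lem:finite}. Lemma \ref{lem:plant} gives $\liminf_L\P(\mathcal C_L)\ge1-\epsilon_N$, and we let $N\to\infty$.
\end{proof}

\subsection{Growth of a moderate cluster in SHK}
Here each opening adds the mass $y_e$ in \eqref{eq:limitS}. When a growing cluster reaches a group that has already settled, the edge between them opens at a gap close to $\theta$. So $y_e$ is nearly determined by the settled group, whose opinion has a symmetric law.

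\begin{proof}[\textbf{Proof of Theorem \ref{thm:S} (ii)}]
Let $\delta=\theta-1/2>0$, and suppose that $\beta>0$. By Lemma \ref{lem:finite}, the limits $s_i=\lim_tx_i(t)$ exist. Across a permanent edge, $|s_{e+1}-s_e|\ge\theta$. Hence
\begin{equation}\label{eq:away}
|s_i|\ge\delta\qquad\text{for all $i$, a.s.}
\end{equation}
Set $y_e^+=y_e^-=y_e$ if $e$ is not permanent. If $e$ is permanent, set
\[
y_e^+=2s_{e+1}-\theta\sgn s_{e+1},\qquad y_e^-=2s_e-\theta\sgn s_e .
\]
Both sequences are ergodic and bounded by $1$ in absolute value, and they have mean zero by symmetry.

Fix $\epsilon\in(0,\delta)$. Call a final cluster \textit{good} if, from time $T$ on, all its edges are open and all its opinions are within $\epsilon$ of their limit. Choose the integer $T$ so that the origin lies in a good cluster with probability at least $1-\epsilon$.

Define a second process $\tilde x$ by replacing the initial opinions in $[-N,N]$ with independent uniform values in $[-1/N,1/N]$. Its law is that of $x$ conditioned on an event of positive probability. So for large $N$, almost surely, $[-N,N]$ lies in a finite final cluster $I=[a,b]$ of $\tilde x$, and by \eqref{eq:away} its limit satisfies $|\tilde s|\ge\delta$. We estimate $\tilde s$ from \eqref{eq:limitS}. Below, $o(\cdot)$ refers to almost sure limits as $N\to\infty$.

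Let $e_1<e_2<\cdots$ be the permanent edges of $x$ greater than $N$, and let $Q_j=[e_j+1,e_{j+1}]$. Let $t_j$ be the opening time of $e_j$ in $\tilde x$. Up to and including time $t_j$, the two processes agree on all sites greater than $e_j$. In particular, $e_{j+1}$ is still closed at time $t_j$. As $t_1\ge1$, we get $t_j\ge j$.

Suppose that $j>T$, that $e_j<b$, and that $Q_j$ is good with limit $s$. The edges inside $Q_j$ opened before time $t_j$, so $\tilde y_e=y_e^+$ for each of them. Now let $e=e_j$, and assume first that $s>0$. At times $t_j-1$ and $t_j$, the opinion $\tilde x_{e+1}$ is within $\epsilon$ of $s$, and so it is positive. Since $e$ is closed at time $t_j-1$ and $\theta>1/2$, while $e$ is open at time $t_j$,
\[
\tilde x_e(t_j-1)<s+\epsilon-\theta,\qquad \tilde x_e(t_j)\ge s-\epsilon-\theta .
\]
A site with at most one open edge moves by at most $\lambda\theta/2$ in one step. Therefore
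\begin{equation}\label{eq:overshoot}
-2\epsilon\le\tilde y_e-y_e^+\le2\epsilon+\frac{\lambda\theta}{2}.
\end{equation}
If $s<0$, the same bounds hold for $y_e^+-\tilde y_e$.

By symmetry and the ergodic theorem, each sign of $s$ occurs for at most $(\beta/2+o(1))b$ of the edges $e_j<b$. The edges in $(N,b)$ that we have not covered either precede $e_{T+1}$ or have their right endpoint in a cluster that is not good. There are at most $(\epsilon+o(1))b$ of them, and each satisfies $|\tilde y_e-y_e^+|\le2$. The ergodic theorem also gives $\sum_{N<e<b}y_e^+=o(b)$ and $\sum_{N<i\le b}x_i(0)=o(b)$. The terms $\lambda\theta/2$ in \eqref{eq:overshoot} have opposite signs for the two signs of $s$, so
\[
\Big|\sum_{N<i\le b}\tilde x_i(0)+\sum_{N<e<b}\tilde y_e\Big|\le\Big(\frac{\lambda\theta\beta}{4}+4\epsilon+o(1)\Big)b .
\]
The same argument with $y^-$ applies to the left of $-N$, with $|a|$ in place of $b$. The sites of $[-N,N]$ and their incident edges contribute $O(1)$. Thus \eqref{eq:limitS} yields
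\[
\delta\le|\tilde s|\le\frac{\lambda\theta\beta}{12}+\frac{4\epsilon}{3}+o(1).
\]

Let $N\to\infty$ and then $\epsilon\to0$. Since $\beta\le\P(T_0>0)=(1-\theta)^2$, we obtain $\delta\le\lambda\theta(1-\theta)^2/12$, contrary to \eqref{eq:condition}. Hence $\beta=0$, and Proposition \ref{prop:consensus} gives consensus. Finally, $\theta(1-\theta)^2/12$ is decreasing on $[1/2,1]$ and is less than $0.0102$ at $\theta=0.511$, which proves the last assertion of the theorem.
\end{proof}

\end{document}
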